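# A short proof that one extra manipulator suffices for Borda in negotiating teams

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schmerler and Hazon gave a greedy algorithm for manipulating a negotiating team that votes by the Borda rule. Their main theorem says that if $k$ manipulators can succeed, then the algorithm succeeds with $k+1$. Their proof relies on a density lemma of Zuckerman, Procaccia and Rosenschein. We give a short, self-contained proof that needs no such lemma. It rests on one observation: a gap of more than one point in the final greedy scores of a block of candidates was there in every earlier round.

## 1. The theorem

A team negotiates with another party over a set $O$ of $m$ outcomes, also called candidates. Each team member casts a *ballot*, a strict order of $O$. Under the Borda rule a ballot awards $0,1,\dots,m-1$ points from bottom to top. The team orders the outcomes by total score, breaking ties lexicographically. The other party has a fixed strict order, and $B_i$ denotes the set of its $i$ best outcomes.

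The two parties make offers alternately. An accepted offer is the result, and a rejected offer is deleted. If only one outcome remains, it is the result. The parties play a subgame-perfect equilibrium. We say that $p$ *wins* if it is the result whichever party starts.

We need one known fact about this game [1, 3], which [6] also takes as its starting point. A proof is given in the appendix for completeness.

**Fact.** *An outcome $p$ wins if and only if, for some $i$, the set $T$ of the team's $i$ best outcomes satisfies $T\cap B_i=\{p\}$.*

In the problem CC-MaNego we are given the honest members' ballots, the other party's order, an outcome $p$ and a number $k$. We seek $k$ further ballots that make $p$ win. Write $x_0(c)$ for the score that $c$ gets from the honest ballots, and call the team order they produce the *honest order*.

For $1\le i\le\lceil m/2\rceil$, let $H_i$ consist of $p$ and the $i-1$ outcomes of $O\setminus B_i$ that come first in the honest order.

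**Algorithm** ([6, Algorithm 2]).

1. If the other party ranks fewer than $\lfloor m/2\rfloor$ outcomes below $p$, return false.
2. For each $i=1,\dots,\lceil m/2\rceil$, start from the honest ballots and add the manipulators' ballots one at a time. Each new ballot ranks $H_i$ above $O\setminus H_i$, and ranks each of these two blocks in the reverse of the team's current order. If $p$ wins after the last ballot, return these ballots.
3. If no $i$ succeeds, return false.

**Theorem 1** ([6, Theorem 4]). *Under the Borda rule:*

1. *If no $k$ ballots make $p$ win, the algorithm with $k$ manipulators returns false.*
2. *If some $k$ ballots make $p$ win, the algorithm with $k+1$ manipulators returns ballots that make $p$ win.*

**A necessary correction.** Step 1 is printed in [6] with $\lceil m/2\rceil$ in place of $\lfloor m/2\rfloor$. The two tests differ only when $m$ is odd and $p$ is the other party's middle outcome. In that case the printed algorithm always returns false, although $p$ can win. For example, $p$ wins if the other party's order is $a\succ p\succ b$ and the whole team votes $b\succ p\succ a$. On all other instances the algorithm above behaves exactly as the printed one.

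## 2. Previous proofs and what is new

Zuckerman, Procaccia and Rosenschein [8] introduced the reverse-order greedy method. They proved that it needs at most one extra manipulator to make a single candidate the Borda winner. Davies et al. [2] describe that proof as "a long and intricate argument".

Schmerler and Hazon [6] adapt it to prove Theorem 1. They define two sets of candidates by recursive closure under overtaking during the run of the algorithm, and analyse these sets in five lemmas (Lemmas 1 and 8–11). The crucial one says that the scores in each set are *1-dense*: consecutive scores differ by at most one. For its proof they refer to Lemma 3.12 of [8].

Later work on stable matching of teams [7] uses the same closure construction and density lemma. A recent study of top-$k$ manipulation [4] uses score cutoffs and sum inequalities for a different problem and algorithm. I know of no earlier proof of Theorem 1 that avoids the density lemma.

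**What is new** is the proof in Section 3. The earlier proofs construct a set that lies at the bottom of every greedy ballot, and must then show that its scores are dense. We go in the opposite direction. We cut the final score list at its first gap, so that density holds by definition. A comparison of two adjacent candidates then shows that this set was at the bottom of every ballot. This removes the closure construction, the density lemma and the separate analysis of the last ballot.

The idea of summing scores over such a set is from [8]. The renaming step in Section 4 is from [6]. No result of either paper is assumed.

## 3. The greedy bound

Let $H\subseteq O$ and $D=O\setminus H$. A score vector $y$ *separates $H$ at $\tau$* if $y\ge\tau$ on $H$ and $y\le\tau$ on $D$. For a set $S$, write $y(S)=\sum_{s\in S}y(s)$.

Start from any real scores $x_0$, add a sequence of Borda ballots, and let $x_t$ be the scores after $t$ of them. Call the sequence *greedy for $H$* if every ballot $t$ satisfies two conditions:

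- it ranks $H$ above $D$;
- if it ranks $a$ above $b$, with both in $H$ or both in $D$, then $x_{t-1}(a)\le x_{t-1}(b)$.

**Lemma 2.** *Suppose that some $k\ge0$ ballots turn $x_0$ into scores $y$ that separate $H$ at $\tau$. Then any sequence of $k+1$ ballots that is greedy for $H$ gives*
$$
x_{k+1}\le\tau+|D|-1\ \text{ on } D,\qquad x_{k+1}\ge\tau+|D|\ \text{ on } H .
$$

*Proof.* For the first bound we may assume $D\neq\emptyset$. List $D$ in nonincreasing order of $x_{k+1}$, and cut the list at the first drop of more than $1$. Let $S$ be the part before the cut, or all of $D$ if there is no such drop. Put $r=|S|$. For $t=k+1$ we have
$$
x_t(s)>x_t(d)+1\qquad\text{for all } s\in S,\ d\in D\setminus S. \tag{$*$}
$$

If $(*)$ holds for some $t\ge1$, then $S$ fills the bottom $r$ places of ballot $t$. Otherwise some $s\in S$ would be immediately above some $d\in D\setminus S$ on that ballot, and greediness would give
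$$
x_t(s)-x_t(d)=x_{t-1}(s)-x_{t-1}(d)+1\le1 .
$$
So ballot $t$ gave each member of $S$ fewer points than each member of $D\setminus S$, and $(*)$ holds for $t-1$ too.

By backward induction, each of the $k+1$ greedy ballots gives $S$ exactly $0+1+\dots+(r-1)=\binom r2$ points. No ballot can give $S$ fewer.

Let $M$ be the largest value of $x_{k+1}$ on $D$. By the choice of $S$, its final scores, in order, are at least $M,M-1,\dots,M-r+1$. Hence
$$
rM-\binom r2\;\le\;x_{k+1}(S)\;=\;x_0(S)+(k+1)\binom r2\;\le\;y(S)+\binom r2\;\le\;r\tau+\binom r2 .
$$
Thus $M\le\tau+r-1\le\tau+|D|-1$, which is the first bound.

For the second bound, turn all ballots upside down and negate $x_0$. The scores $x_t$ become $t(m-1)-x_t$, so the sequence is now greedy for $D$. The scores $y$ become $k(m-1)-y$, which separate $D$ at $k(m-1)-\tau$. The first bound now says that, on $H$,
$$
(k+1)(m-1)-x_{k+1}\le k(m-1)-\tau+|H|-1 .
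$$
That is, $x_{k+1}\ge\tau+m-|H|=\tau+|D|$. ∎

## 4. Proof of Theorem 1

Part 1 holds because the algorithm tests its ballots before returning them.

For part 2, take $k$ ballots that make $p$ win, and let $y$ be the resulting scores. By the Fact, there are a set $T$ of some size $i$ and a number $\tau$ such that
$$
T\cap B_i=\{p\}\qquad\text{and}\qquad y\text{ separates }T\text{ at }\tau. \tag{1}
$$
Since $2i-1=|T\cup B_i|\le m$, we have $i\le\lceil m/2\rceil$. Since $p\in B_i$, the other party ranks at least $m-i\ge\lfloor m/2\rfloor$ outcomes below $p$. So the algorithm passes Step 1.

We may assume $T=H_i$. If not, pick $h\in H_i\setminus T$ and $d\in T\setminus H_i$. Neither is $p$, so both lie outside $B_i$. The definition of $H_i$ then gives $\delta:=x_0(h)-x_0(d)\ge0$. Exchange the names $h$ and $d$ on all $k$ ballots. The score of $h$ becomes $y(d)+\delta\ge\tau$, the score of $d$ becomes $y(h)-\delta\le\tau$, and no other score changes. So (1) holds for the new scores, with $d$ replaced by $h$ in $T$. Repeat until $T=H_i$.

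Now run the algorithm with $k+1$ manipulators. Unless it has already succeeded, in iteration $i$ it builds a sequence that is greedy for $H_i$. By Lemma 2, every member of $H_i$ then scores strictly more than every other outcome. So $H_i$ is the set of the team's $i$ best outcomes. Since $H_i\cap B_i=\{p\}$, the Fact shows that $p$ wins. ∎

**Remark.** Taking $H=\{p\}$ in Lemma 2 also reproves the unweighted Borda guarantee of [8]. If $k$ ballots can make $p$ a Borda winner, even a tied one, then $k+1$ greedy ballots make it the unique winner.

## 5. A by-product: the two exact cases

This section is not needed for Theorem 1. It shows that separation also gives a short proof of the other two constructive guarantees in [6], by an interchange argument in the style of Ryser [5].

**Theorem 3** ([6, Theorems 1 and 2], with Step 1 corrected as above). *The algorithm needs no extra manipulator if (a) $k=1$ and the team uses any positional scoring rule, or (b) $k$ is arbitrary and the scoring vector is $(1,\dots,1,0,\dots,0)$.*

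*Proof.* Add tiny bonuses to $x_0$ that implement the tie-breaking rule, so that no two totals tie after at most $k$ ballots. The renaming step in Section 4 uses nothing about Borda. So if the instance is manipulable, some $k$ ballots give scores that separate $H_i$ at some $\tau$, where $p\in B_i$.

It suffices to turn the first of these ballots into the algorithm's first ballot while keeping the separation. We can then absorb that ballot into $x_0$ and repeat with the same set $H_i$.

On the first ballot, swapping a member of $H_i$ with a non-member above it keeps the separation. So assume $H_i$ is on top. Now suppose that $a$ is immediately above $b$ in the same block, although $x_0(a)>x_0(b)$. Swap them. If they received equal points on this ballot, no total changes. Otherwise there are two cases.

- The other ballots together give $a$ at least as many points as $b$, as is automatic when $k=1$. Then both new totals lie between the two old totals, so the separation is kept.
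- The other ballots give $b$ more points than $a$. Then we are in case (b), and one of them approves $b$ but not $a$. Swap the two there as well, and no total changes.

Each such step removes one inversion from the first ballot, so we reach the algorithm's ballot. ∎

## Appendix: proof of the Fact

Fix who starts, and let $X$ be the set of remaining outcomes. Let $E$ be the party that proposes when $|X|$ is even, and $F$ the other party. A pair $Y_E,Y_F$ of top segments of their orders on $X$ is *balanced* if $|Y_E|-|Y_F|\in\{0,1\}$.

**Claim.** *If a balanced pair intersects, the equilibrium result on $X$ lies in its intersection.*

*Proof.* We use induction on $|X|$. The case $|X|=1$ is trivial. If $|X|=2$, then $F$ responds and obtains its favourite $q$. Either $Y_F=\{q\}$ or $Y_E=Y_F=X$, so the claim holds.

Let $|X|\ge3$. Shorten the segments one element at a time, keeping them balanced, until they share exactly one outcome $q$. Call the proposer's segment $P$ and the responder's $R$. Their sizes differ by at most one and sum to at most $|X|+1$, so both are proper subsets of $X$.

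*The result lies in $R$.* The responder can accept any offer in $R$. If she rejects an offer $o\notin R$, then $R$ and the proposer's $|P|$ best outcomes in $X\setminus\{o\}$ form a balanced pair, and both contain $q$. By induction the result then lies in $R$.

*The result lies in $P$.* It suffices to find $o\notin R$ such that $P\setminus\{o\}$ and $R$ are balanced. By induction, rejecting $o$ then leads to $q$, which the responder prefers to $o$. So the proposer can secure $q$ by offering $o$.

If $P\cup R\ne X$, take $o$ outside both sets. Otherwise $|P|+|R|=|X|+1$, and we take any $o\in P\setminus R$. For even $|X|$ the proposer is $E$ and $|P|=|R|+1$. For odd $|X|$ the proposer is $F$ and $|P|=|R|$. In both cases deleting $o$ keeps the pair balanced. ∎

Let $T_i$ be the set of the team's $i$ best outcomes. The pair $T_i,B_i$ is balanced whoever starts. So $T_i\cap B_i=\{p\}$ implies that $p$ wins.

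Conversely, suppose $p$ wins, and take the least $i$ with $T_i\cap B_i\neq\emptyset$. By the Claim, this intersection contains $p$. By minimality of $i$, each of its elements is either the team's $i$-th outcome $u$ or the other party's $i$-th outcome $v$. If it had two elements, then $u\ne v$ and
$$
T_i\cap B_{i-1}=\{u\},\qquad T_{i-1}\cap B_i=\{v\}.
$$
Changing who starts exchanges $E$ and $F$. The Claim would then give the result $u$ for one starter and $v$ for the other, a contradiction. Hence $T_i\cap B_i=\{p\}$. ∎
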